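\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\ti}{\tilde}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\singc}{\mathrm{sc}}
\newcommand{\alphac}{\alpha\mathrm{c}}
\newcommand{\alphas}{\alpha\mathrm{s}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A Short Proof of Stability of Spectral Types]
{A Short Proof of the Stability of Spectral Types for Randomly
Perturbed Jacobi Matrices}
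\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, under weaker hypotheses, of the theorem of Breuer
and Last on the stability of the absolutely continuous spectrum of a
Jacobi matrix under decaying random perturbations. It consists of a
second moment estimate for products of independent matrices and a passage
to the limit in the boundary values of Weyl functions. The same estimate
yields their theorem on singular spectral types.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Jacobi matrices
\[
J(\{a(n)\},\{b(n)\})=
\begin{pmatrix}
b(1)&a(1)&0&\cdots\\
a(1)&b(2)&a(2)&\cdots\\
0&a(2)&b(3)&\ddots\\
\vdots&\vdots&\ddots&\ddots
\end{pmatrix},
\qquad a(n)>0,\quad b(n)\in\bbR,
\]
acting on $\ell^2(\{1,2,\dots\})$. All of them will satisfy Carleman's
condition
\begin{equation}\label{carleman}
\sum_{n=1}^\infty a(n)^{-1}=\infty,
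\end{equation}
which makes them essentially self-adjoint on the finitely supported
sequences \cite{berez}. Let $\mu$ be the spectral measure of $\delta_1$.
We write $\Sigma_\ac(J)$ for the essential support of the absolutely
continuous part of $\mu$. This is the set where its density is positive,
taken modulo sets of Lebesgue measure zero.

Put $a(0)=1$. The eigenvalue equation
\begin{equation}\label{difference}
a(n)\vphi(n+1)+b(n)\vphi(n)+a(n-1)\vphi(n-1)=E\vphi(n),\qquad n\ge1,
\end{equation}
has the transfer matrices
\[
T^E(n)=S^E(n)\cdots S^E(1),\qquad
S^E(n)=\begin{pmatrix}\frac{E-b(n)}{a(n)}&-\frac{a(n-1)}{a(n)}\\1&0\end{pmatrix}.
\]

Trace class perturbations do not change $\Sigma_\ac$. Square summable
potentials do not change it when the background is free
\cite{deift-killip} or periodic \cite{killip}, and Kiselev-Last-Simon
\cite{kls} conjectured the same for every background. Breuer-Last
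\cite{bl} proved a result in this direction for random perturbations. Our
purpose is to give a simple proof of their theorem, in the following
slightly stronger form. Expectations are denoted by $\mean{\,\cdot\,}$.

\begin{theorem}\label{ac}
Let $J_0=J(\{a(n)\},\{b(n)\})$ satisfy \eqref{carleman}, and let $t^E(n)$
be the norm of its transfer matrix $T_0^E(n)$. Let
$(\ti a_\omega(n),\ti b_\omega(n))$, $n\ge1$, be independent random
vectors in $\bbR^2$ with mean zero. Suppose that for some $\delta>0$ and
all $n$ and $\omega$,
\begin{equation}\label{ratio}
\delta<\frac{a(n)}{a(n)+\ti a_\omega(n)}<\delta^{-1}.
\end{equation}
Set $J_\omega=J(\{a(n)+\ti a_\omega(n)\},\{b(n)+\ti b_\omega(n)\})$ and
\begin{equation}\label{Gamma}
\Gamma=\Big\{E\in\bbR\ \Big|\
\sum_{n=1}^\infty\mean{\ti a_\omega(n)^2+\ti b_\omega(n)^2}t^E(n)^4<\infty\Big\}.
\end{equation}
Then, almost surely,
\[
\Sigma_\ac(J_\omega)\cap\Gamma=\Sigma_\ac(J_0)\cap\Gamma .
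\]
\end{theorem}

Theorem~1.1 of \cite{bl} assumes
$\limsup_{L\to\infty}L^{-1}\sum_{n\le L}a(n)^{-1}>0$, which implies
\eqref{carleman}. Its conclusion concerns the energies for which
\[
\sum_{n=1}^\infty\Big(\mean{\ti a_\omega(n)^4}^{1/2}
+\mean{\ti b_\omega(n)^2}\Big)\big((a(n)+1)t^E(n)\big)^4<\infty,
\]
and these lie in $\Gamma$ by the Cauchy-Schwarz inequality. It is
therefore contained in Theorem~\ref{ac}. Here, as there, different sites
are independent. The two variables at one site may depend on each other
in any way.

\begin{corollary}
If $\sum_n\langle\ti a_\omega(n)^2+\ti b_\omega(n)^2\rangle<\infty$ in
Theorem~\ref{ac}, then $\Sigma_\ac(J_\omega)$ and $\Sigma_\ac(J_0)$
almost surely agree on $\{E\mid\sup_n t^E(n)<\infty\}$.
\end{corollary}

For special backgrounds one can show in addition that the spectrum is
purely absolutely continuous. Kaluzhny-Last \cite{kala} did so for
backgrounds of bounded variation, and Lukic-Ong \cite{lukic-ong} for
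bounded $J_0$ whose transfer matrices are bounded locally uniformly on an
interval. These results do not cover general $J_0$ and $\Gamma$.

The second theorem of \cite{bl} deals with singular spectrum when
$a(n)\equiv1$ and $\ti a_\omega(n)\equiv0$. Its statement needs some
definitions from \cite{jit-last,kls}. Let $\|f\|_L^2=\sum_{n=1}^L|f(n)|^2$
for integer $L$, with linear interpolation in between. Let $\Sigma_\singc$
be the set of $E$ for which there is a $\theta$ such that the solutions of
\eqref{difference} determined by
\[
\begin{pmatrix}\vphi_1(1)&\vphi_2(1)\\ \vphi_1(0)&\vphi_2(0)\end{pmatrix}
=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\]
satisfy $\|\vphi_1\|_L/\|\vphi_2\|_L\to0$ (that is, $\vphi_1$ is
\emph{subordinate}) and $\vphi_1\notin\ell^2$. Such a $\theta$ is unique
modulo $\pi$. For $0<\alpha<1$, an energy $E\in\Sigma_\singc$ belongs to
$\Sigma_{\alphas}$ if
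\begin{equation}\label{criterion}
\liminf_{L\to\infty}\frac{\|\vphi_1\|_L}{\|\vphi_2\|_L^{\alpha/(2-\alpha)}}=0,
\end{equation}
and to $\Sigma_{\alphac}$ otherwise. For every boundary condition, these
two sets split the singular continuous spectral measure into its singular
and continuous parts with respect to $\alpha$-dimensional Hausdorff
measure \cite[Theorem~1.4]{kls}. For $E\in\Sigma_\singc$ put
\[
\beta(E)=\liminf_{L\to\infty}\frac{\ln\|\vphi_1\|_L}{\ln\|\vphi_2\|_L}\in[0,1].
\]
Let $\Lambda_0$ consist of those $E\in\Sigma_\singc(J_0)$ that have
$\beta(E)>0$ and are \emph{regular}, meaning that
$\|\vphi_1\|_L=O(L^{1/2+\veps})$ for each $\veps>0$. On $\Lambda_0$ define
$\eta(E)=\beta(E)^{-1}-1$.

\begin{theorem}\label{singular}
Let $a(n)\equiv1$ and $\ti a_\omega(n)\equiv0$, and let the
$\ti b_\omega(n)$ be independent real random variables with mean zero. Let
$\Lambda$ be the set of $E\in\Lambda_0$ such that, for some
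$\gamma>\eta(E)/2$,
\begin{equation}\label{Lambda}
\sum_{n=1}^\infty\mean{\ti b_\omega(n)^2}
\big(n^{2\gamma}\vphi_1(n)^4+\vphi_2(n)^4\big)<\infty .
\end{equation}
Fix $0<\alpha<1$ and a $\sigma$-finite Borel measure $\nu$ on $\bbR$.
Then, almost surely and up to $\nu$-null sets,
\[
\Lambda\cap\Sigma_{\alphac}(J_0)\subseteq\Sigma_{\alphac}(J_\omega),\qquad
\Lambda\cap\Sigma_{\alphas}(J_0)\subseteq\Sigma_{\alphas}(J_\omega).
\]
\end{theorem}

Theorem~1.3 of \cite{bl} is this statement with the stronger requirement
$\gamma>\eta(E)$. (The $\sigma$-finiteness of $\nu$ is tacit there, in the
use of Fubini's theorem.)

Like Breuer and Last, we compare the perturbed and unperturbed transfer
matrices, in the normalization of \cite{kala}. They construct the
comparison matrix from infinity by a series of iterated random sums, and
then apply a Jacobi version of the Last-Simon criterion \cite{last-simon},
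with a separate argument when $\inf a(n)=0$. They also remark that for
diagonal perturbations the martingale convergence theorem can replace this
construction in the proof of their Theorem~1.1.

That remark is our starting point. A one-step moment estimate, of the kind
familiar from \cite{efgp}, absorbs the nonzero mean caused by off-diagonal
perturbations. It also gives the rate of convergence needed for
Theorem~\ref{singular}, so no series has to be constructed. We then let
the limiting matrix act on the Weyl function as a M\"obius transformation.
This gives both inclusions of Theorem~\ref{ac} at once. It requires
neither the Last-Simon criterion nor subordinacy theory, and there are no
cases to distinguish.

Section~2 recalls the basic properties of Weyl functions. The
probabilistic lemma is in Section~3, and both theorems are proved in
Section~4.

\section{Preliminaries}

Let $\bbC_\pm$ be the open upper and lower half-planes. The Weyl function
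of $J$ is taken here to be
\[
g_J(z)=\int\frac{d\mu(x)}{z-x},
\]
so that it maps $\bbC_+$ to $\bbC_-$. We use three textbook facts. For the
first two see, e.g., \cite{teschl}. The third holds because convergence on
a common core implies strong resolvent convergence
\cite[Theorem~VIII.25]{reed-simon}.

\begin{proposition}\label{standard}
For Jacobi matrices satisfying \eqref{carleman}, the following hold.
\begin{enumerate}
\item[(i)] The limit $g_J(E+i0)$ exists and is finite for a.e.\ $E$, and
$\Sigma_\ac(J)=\{E\mid\Imag g_J(E+i0)\ne0\}$.
\item[(ii)] If $J^{(n)}$ denotes $J$ with its first $n$ rows and columns
deleted, then $g_J(z)^{-1}=z-b(1)-a(1)^2g_{J^{(1)}}(z)$.
\item[(iii)] If $J_N\to J$ entrywise, then $g_{J_N}\to g_J$ pointwise on
$\bbC_+$.
\end{enumerate}
\end{proposition}

An invertible $2\times2$ matrix acts on the Riemann sphere by
$A[w]=(A_{11}w+A_{12})/(A_{21}w+A_{22})$, and the action is jointly
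continuous in $A$ and $w$. Following \cite{kala}, put $K(n)=\diag(1,a(n))$
and
\[
A^z(n)=K(n)S^z(n)K(n-1)^{-1}
=\begin{pmatrix}\frac{z-b(n)}{a(n)}&-\frac1{a(n)}\\ a(n)&0\end{pmatrix}.
\]
This matrix has determinant one and involves only the site $n$. Part (ii)
says that $g_{J^{(1)}}(z)=A^z(1)[g_J(z)]$. By iteration,
\begin{equation}\label{strip}
g_{J^{(n)}}(z)=M^z(n)[g_J(z)],\quad
M^z(n)=A^z(n)\cdots A^z(1)=K(n)T^z(n).
\end{equation}

The next lemma is the easy part of the Khinchin-Ostrowski theorem
\cite{khinchin,ostrowski}. Weak convergence of boundary values of Weyl
functions also underlies the work of Breimesser-Pearson \cite{bp} and
Remling \cite{remling}.

\begin{lemma}\label{boundary}
Let $g_N,g:\bbC_+\to\bbC_-$ be analytic, with $g_N\to g$ pointwise. Then
$\lim_N g_N(E+i0)=g(E+i0)$ for a.e.\ $E$ at which the limit on the left
exists in the Riemann sphere.
\end{lemma}

\begin{proof}
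It suffices to prove this for $f_N=(g_N-i)^{-1}$ and $f=(g-i)^{-1}$. These
functions are bounded by $1$, so they are the Poisson integrals of their
boundary values. Hence
\[
\int_\bbR\big(f_N(E+i0)-f(E+i0)\big)h(E)\,dE\to0
\]
whenever $h$ is a Poisson kernel. The Poisson kernels span a dense
subspace of $L^1(\bbR)$, since a bounded function with zero Poisson
integral vanishes a.e. So the same holds for all $h\in L^1(\bbR)$. Now let
$h$ vanish off the set where $f_N(E+i0)$ converges, and apply dominated
convergence.
\end{proof}

\section{A Central Lemma}

Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ is the
Hilbert-Schmidt norm.

\begin{lemma}\label{product}
Let $U_1,U_2,\dots$ be independent random real $2\times2$ matrices with
\[
s=\sum_{n=1}^\infty\Big(2\|\mean{U_n}\|+\mean{\|U_n\|^2}\Big)<\infty .
\]
Then $D_n=(I+U_1)\cdots(I+U_n)$ converges almost surely, and its limit
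satisfies $\mean{\|D_\infty\|_\HS^2}\le2e^s$.
\end{lemma}

\begin{proof}
Put $D_0=I$. Expand the square of the norm of $D_n=D_{n-1}+D_{n-1}U_n$.
Since $U_n$ is independent of $D_{n-1}$, this gives
\[
\mean{\|D_n\|_\HS^2}\le
\Big(1+2\|\mean{U_n}\|+\mean{\|U_n\|^2}\Big)\mean{\|D_{n-1}\|_\HS^2}.
\]
Thus $\mean{\|D_n\|_\HS^2}\le2e^s$ for all $n$. Now write
\[
D_n=I+\sum_{k=1}^nD_{k-1}\big(U_k-\mean{U_k}\big)+\sum_{k=1}^nD_{k-1}\mean{U_k}.
\]
The first sum is a martingale whose $k$th increment has second moment at
most $\mean{\|D_{k-1}U_k\|_\HS^2}\le2e^s\mean{\|U_k\|^2}$. It is therefore
bounded in $L^2$ and converges almost surely \cite[\S12.1]{williams}. The
second sum almost surely converges absolutely, because its $k$th term has
expected norm at most $(2e^s)^{1/2}\|\mean{U_k}\|$. Fatou's lemma gives
the bound on $D_\infty$.
\end{proof}

\section{Proof of Theorems \ref{ac} and \ref{singular}}

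The subscripts $0$ and $\omega$ refer to $J_0$ and $J_\omega$. By
\eqref{ratio}, $J_\omega$ also satisfies \eqref{carleman}. Define
\[
D^z(n)=M_\omega^z(n)^{-1}M_0^z(n),\qquad D^z(0)=I.
\]
This matrix is a polynomial in $z$, has determinant one, and is real for
real $z$. Fix a real energy $E$ and drop it from the notation. Write
$a,\ti a,\ti b$ for the values at the site $n$, and let $a'=a+\ti a$. Then
\[
D(n-1)^{-1}D(n)=M_0(n)^{-1}A_0(n)A_\omega(n)^{-1}M_0(n),
\]
and direct multiplication gives
\[
A_0(n)A_\omega(n)^{-1}=\begin{pmatrix}a'/a&\ti b/(aa')\\0&a/a'\end{pmatrix}.
\]
Since $M_0(n)=\diag(1,a)\,T_0(n)$, we obtain $D(n)=(I+U_1)\cdots(I+U_n)$
with
\begin{equation}\label{U}
U_n=T_0(n)^{-1}B_nT_0(n),\qquad
B_n=\begin{pmatrix}\ti a/a&\ti b/a'\\0&-\ti a/a'\end{pmatrix}.
\end{equation}
The matrices $U_n$ are independent.

\begin{proof}[Proof of Theorem~\ref{ac}]
Let $E\in\Gamma$ and $\sigma_n^2=\langle\ti a^2+\ti b^2\rangle$. From
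$1/a'=1/a-\ti a/(aa')$ we get
\[
B_n=\frac1a\begin{pmatrix}\ti a&\ti b\\0&-\ti a\end{pmatrix}
-\frac{\ti a}{aa'}\begin{pmatrix}0&\ti b\\0&-\ti a\end{pmatrix},
\]
and the first term has mean zero. As $a'>\delta a$ and $\delta<1$, this
formula and \eqref{U} give, respectively,
\[
\|\mean{B_n}\|\le\frac{\sigma_n^2}{\delta a^2},\qquad
\mean{\|B_n\|^2}\le\frac{2\sigma_n^2}{\delta^2a^2}.
\]
Because $\det T_0(n)=1/a$, conjugation by $T_0(n)$ increases norms by at
most the factor $\kappa=\|T_0(n)^{-1}\|\,\|T_0(n)\|=a\,t^E(n)^2$. Also
$\kappa\ge1$, so $\kappa\le\kappa^2$. Therefore
\[
2\|\mean{U_n}\|+\mean{\|U_n\|^2}
\le\kappa^2\,\frac{4\sigma_n^2}{\delta^2a^2}
=4\delta^{-2}\sigma_n^2\,t^E(n)^4,
\]
which is summable. By Lemma~\ref{product}, $D^E(n)$ converges almost
surely to some $D^E(\infty)\in SL(2,\bbR)$. By Fubini's theorem, almost
every $\omega$ has the property that this convergence holds for a.e.\
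$E\in\Gamma$. Fix such an $\omega$.

Let $g_N$ be the Weyl function of the Jacobi matrix that has the
coefficients of $J_\omega$ for $n\le N$ and those of $J_0$ for $n>N$. By
Proposition~\ref{standard}(iii), $g_N\to g_{J_\omega}$ on $\bbC_+$. This
matrix and $J_0$ coincide once their first $N$ rows and columns are
deleted. So \eqref{strip} gives
$M_\omega^z(N)[g_N(z)]=M_0^z(N)[g_{J_0}(z)]$, that is,
\[
g_N(z)=D^z(N)[g_{J_0}(z)].
\]
Let $z=E+i\veps$ with $\veps\downarrow0$, and then let $N\to\infty$.
Lemma~\ref{boundary} yields
\begin{equation}\label{mobius}
g_{J_\omega}(E+i0)=D^E(\infty)\big[g_{J_0}(E+i0)\big]
\qquad\text{for a.e. }E\in\Gamma .
\end{equation}
An element of $SL(2,\bbR)$ maps $\bbR\cup\{\infty\}$ onto itself. Hence
one of the two boundary values in \eqref{mobius} is nonreal exactly when
the other is. Proposition~\ref{standard}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular}]
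Fix $E\in\Lambda$ and $\gamma$ as in \eqref{Lambda}. As in \cite{kls,bl},
we look for solutions $\psi_1,\psi_2$ of the perturbed equation with
\begin{equation}\label{goal}
\|\psi_j-\vphi_j\|_L=o(\|\vphi_j\|_L),\qquad j=1,2,
\end{equation}
and we use a diagonal weight taken from those papers. Now $M=T$. The
matrix
\[
\Phi(n)=\begin{pmatrix}\vphi_1(n+1)&\vphi_2(n+1)\\ \vphi_1(n)&\vphi_2(n)\end{pmatrix}
=T_0(n)\Phi(0)
\]
has determinant one, and \eqref{U} becomes
\[
V_k:=\Phi(0)^{-1}U_k\Phi(0)
=\ti b_\omega(k)\begin{pmatrix}\vphi_2(k)\\-\vphi_1(k)\end{pmatrix}
\begin{pmatrix}\vphi_1(k)&\vphi_2(k)\end{pmatrix}.
\]
These matrices have mean zero. With $X_n=\diag(1,n^\gamma)$ and
$k\ge n\ge1$,
\begin{equation}\label{weight}
\begin{split}
\|X_nV_kX_n^{-1}\|
&=|\ti b_\omega(k)|\big(n^\gamma\vphi_1(k)^2+n^{-\gamma}\vphi_2(k)^2\big)\\
&\le|\ti b_\omega(k)|\big(k^\gamma\vphi_1(k)^2+\vphi_2(k)^2\big).
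\end{split}
\end{equation}
By \eqref{Lambda}, the last expression has summable second moments. Taking
$n=1$, we see from Lemma~\ref{product} that $D(k)$ almost surely converges
to some $D(\infty)\in SL(2,\bbR)$. Thus
\[
R(n):=\Phi(0)^{-1}D(n)^{-1}D(\infty)\Phi(0)=(I+V_{n+1})(I+V_{n+2})\cdots
\]
tends to $I$. Applying the lemma to the matrices $X_nV_kX_n^{-1}$, $k>n$,
we find that $\mean{\|X_nR(n)X_n^{-1}\|_\HS^2}\le C$, with $C$ independent
of $n$. In particular,
\begin{equation}\label{rate}
\mean{R_{21}(n)^2}\le Cn^{-2\gamma}.
\end{equation}

Since $\Phi(n)R(n)=T_\omega(n)D(\infty)\Phi(0)$, the sequences
\[
\psi_j(n)=R_{1j}(n)\vphi_1(n)+R_{2j}(n)\vphi_2(n),\qquad j=1,2,
\]
are linearly independent solutions of the perturbed equation. We have
$R(n)\to I$, $\|\vphi_1\|_L\to\infty$ and
$\|\vphi_1\|_L=o(\|\vphi_2\|_L)$. So \eqref{goal} follows once we know
that
\begin{equation}\label{last}
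\|R_{21}\vphi_2\|_L=o(\|\vphi_1\|_L).
\end{equation}

As $\beta(E)(1+2\gamma)>1$, we may choose $0<\beta'<\beta(E)$ and
$0<\tau<2\gamma$ with $p=\beta'(1+\tau)>1$. For large $n$, regularity
gives $n^{2\gamma}\ge\|\vphi_1\|_n^{2\tau}$, and the definition of
$\beta(E)$ gives $\|\vphi_1\|_n\ge\|\vphi_2\|_n^{\beta'}$. Hence
$n^{2\gamma}\|\vphi_1\|_n^2\ge\|\vphi_2\|_n^{2p}$. For large $n_0$,
\eqref{rate} now implies
\[
\mean{\sum_{n>n_0}\frac{R_{21}(n)^2\vphi_2(n)^2}{\|\vphi_1\|_n^2}}
\le C\sum_{n>n_0}\frac{\vphi_2(n)^2}{\|\vphi_2\|_n^{2p}}
\le C\int_{\|\vphi_2\|_{n_0}^2}^\infty\frac{dx}{x^p}<\infty .
\]
The series on the left thus converges almost surely. Kronecker's lemma
\cite[\S12.7]{williams} states that $\sum_{n\le L}x_n=o(y_L)$ whenever
$y_n\uparrow\infty$ and $\sum x_n/y_n$ converges. This gives \eqref{last}
for integer $L$, and by interpolation for all $L$.

By \eqref{goal}, $\psi_1$ is subordinate and is not in $\ell^2$, so
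$E\in\Sigma_\singc(J_\omega)$. The normalized solutions for $J_\omega$
have the form $c_1\psi_1$ and $c_2\psi_2+c_3\psi_1$ with $c_1c_2\ne0$.
Their norms are asymptotic to $|c_1|\,\|\vphi_1\|_L$ and
$|c_2|\,\|\vphi_2\|_L$. Thus, for each $E\in\Lambda$, almost surely
\eqref{criterion} holds for $J_\omega$ exactly when it holds for $J_0$.

Finally, all the sets involved are jointly measurable in $(E,\omega)$.
Indeed, take the Gram matrix on $[1,L]$ of the two solutions with
$\theta=0$, and divide it by its trace. It converges to a rank one
projection exactly when a subordinate solution exists, and the kernel of
that projection determines $\theta$. Fubini's theorem, applied to $\nu$
and the probability measure, finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{berez} Ju.~M.~Berezanskii, {\it Expansions in Eigenfunctions of
Selfadjoint Operators}, Amer.\ Math.\ Soc., Providence, RI, 1968.

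\bibitem{bp} S.~V.~Breimesser and D.~B.~Pearson, {\it Asymptotic value
distribution for solutions of the Schr\"odinger equation}, Math.\ Phys.\
Anal.\ Geom.\ {\bf 3} (2000), 385--403.

\bibitem{bl} J.~Breuer and Y.~Last, {\it Stability of spectral types for
Jacobi matrices under decaying random perturbations}, J.\ Funct.\ Anal.\
{\bf 245} (2007), 249--283; arXiv:math/0701279.

\bibitem{deift-killip} P.~Deift and R.~Killip, {\it On the absolutely
continuous spectrum of one-dimensional Schr\"odinger operators with square
summable potentials}, Commun.\ Math.\ Phys.\ {\bf 203} (1999), 341--347.

\bibitem{jit-last} S.~Jitomirskaya and Y.~Last, {\it Power-law subordinacy
and singular spectra, {\rm I}. Half-line operators}, Acta Math.\ {\bf 183}
(1999), 171--189.

\bibitem{kala} U.~Kaluzhny and Y.~Last, {\it Purely absolutely continuous
spectrum for some random Jacobi matrices}, in ``Probability and
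Mathematical Physics,'' CRM Proc.\ Lecture Notes {\bf 42}, Amer.\ Math.\
Soc., Providence, RI, 2007.

\bibitem{khinchin} A.~Khinchin, {\it Sur les suites de fonctions
analytiques born\'ees dans leur ensemble}, Fund.\ Math.\ {\bf 4} (1923),
72--75.

\bibitem{killip} R.~Killip, {\it Perturbations of one-dimensional
Schr\"odinger operators preserving the absolutely continuous spectrum},
Int.\ Math.\ Res.\ Not.\ (2002), no.~38, 2029--2061.

\bibitem{efgp} A.~Kiselev, Y.~Last, and B.~Simon, {\it Modified Pr\"ufer
and EFGP transforms and the spectral analysis of one-dimensional
Schr\"odinger operators}, Commun.\ Math.\ Phys.\ {\bf 194} (1998), 1--45.

\bibitem{kls} A.~Kiselev, Y.~Last, and B.~Simon, {\it Stability of singular
spectral types under decaying perturbations}, J.\ Funct.\ Anal.\ {\bf 198}
(2003), 1--27.

\bibitem{last-simon} Y.~Last and B.~Simon, {\it Eigenfunctions, transfer
matrices, and absolutely continuous spectrum of one-dimensional
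Schr\"odinger operators}, Invent.\ Math.\ {\bf 135} (1999), 329--367.

\bibitem{lukic-ong} M.~Lukic and D.~C.~Ong, {\it Generalized Pr\"ufer
variables for perturbations of Jacobi and CMV matrices}, J.\ Math.\ Anal.\
Appl.\ {\bf 444} (2016), 1490--1514; arXiv:1409.7116.

\bibitem{ostrowski} A.~Ostrowski, {\it \"Uber die Bedeutung der Jensenschen
Formel f\"ur einige Fragen der komplexen Funktionentheorie}, Acta Sci.\
Math.\ (Szeged) {\bf 1} (1922--23), 80--87.

\bibitem{reed-simon} M.~Reed and B.~Simon, {\it Methods of Modern
Mathematical Physics, {\rm I}. Functional Analysis}, Academic Press, New
York, 1972.

\bibitem{remling} C.~Remling, {\it The absolutely continuous spectrum of
Jacobi matrices}, Ann.\ of Math.\ {\bf 174} (2011), 125--171.

\bibitem{teschl} G.~Teschl, {\it Jacobi Operators and Completely Integrable
Nonlinear Lattices}, Amer.\ Math.\ Soc., Providence, RI, 2000.

\bibitem{williams} D.~Williams, {\it Probability with Martingales},
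Cambridge University Press, Cambridge, 1991.

\end{thebibliography}
\end{document}
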